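\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{Maxima of the }$Q$\textbf{-index: a short proof for forbidden even cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $q(G)$ for the signless Laplacian spectral radius of a graph $G$, and
$S_{n,k}^{+}$ for the join of a $k$-clique with a graph having $n-k$ vertices
and one edge. Nikiforov and Yuan proved that for $k\geq2$ and $n\geq400k^{2}$,
the graph $S_{n,k}^{+}$ is the only one to maximize $q$ among the graphs of
order $n$ without a $(2k+2)$-cycle.

This note gives a short proof of their theorem, whose only outside tools are
the Perron--Frobenius theorem and Rayleigh's principle. Another half page
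extends the proof to all $n\geq400k$.
\end{abstract}

\section{Introduction}

The signless Laplacian of a graph $G$ is the sum $Q(G)=D(G)+A(G)$ of its
degree and adjacency matrices, and its largest eigenvalue $q(G)$ is called the
$Q$-index of $G$. This note is about the maximum $Q$-index of a graph of order
$n$ in which one even cycle length is forbidden.

Set $S_{n,k}:=K_{k}\vee\overline{K}_{n-k}$, and write $S_{n,k}^{+}$ for
$S_{n,k}$ with one extra edge. The problem goes back to the following
conjecture of de Freitas, Nikiforov and Patuzzi \cite{FNP13}.

\begin{conjecture}
\label{con}Fix $k\geq2$. For all large $n$, the unique graph of order $n$ with
maximum $Q$-index is $S_{n,k}$ if $C_{2k+1}$ is forbidden, and $S_{n,k}^{+}$
if $C_{2k+2}$ is forbidden.
\end{conjecture}

After an asymptotic solution by Nikiforov \cite{Nik14}, the odd case was
settled by Yuan \cite{Yua14}, and the even case by Nikiforov and Yuan
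\cite{NiYu15}. Our purpose is to give a short proof of the latter result:

\begin{theorem}
\label{mt}Suppose that $k\geq2$ and $n\geq400k^{2}$. Every $C_{2k+2}$-free
graph $G$ of order $n$ other than $S_{n,k}^{+}$ satisfies
$q(G)<q(S_{n,k}^{+})$.
\end{theorem}

The proof in \cite{NiYu15} reduces the problem to graphs with a dominating
vertex, and then determines the components left by deleting that vertex. It
uses the eigenvalue bounds of Merris and Das, theorems of Dirac, Ore, and
Erd\H{o}s and Gallai, a stability theorem for paths \cite{NiYu14}, and a long
case analysis.

Later, Cioab\u{a}, Desai and Tait \cite{CDT22} solved the analogous problem
for the adjacency matrix. For large $n$, Li and Yu \cite{LiYu23} solved it for
the matrices $A_{\alpha}=\alpha D+(1-\alpha)A$, $0<\alpha<1$, which include
$Q/2$, and Byrne, Desai and Tait \cite{BDT24} deduced the $A_{\alpha}$ result
from the adjacency one. Recently Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ26}
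returned to the $A_{\alpha}$ problem in pursuit of a tight bound on $n$.

Our plan is to find $k$ vertices with large eigenvector entries and to join
all other vertices to them. This plan is taken from Tait and Tobin
\cite{TaTo17} and from \cite{CDT22}. Chen, Li and Zhang \cite{CLZ22} carried it
out for the $Q$-index and forbidden trees, using a chain of estimates for
$Q^{2}$ that requires $n=\Omega(k^{8})$. The simplification here lies in how
the $k$ vertices are found. We split the vertices by degree, prescribe the
\emph{sum} of the entries of the eigenvector, and add up all the
eigenequations. One inequality then gives both the number of vertices of large
degree and the size of their entries. The graph need not be connected or
extremal, and no bound on its number of edges is required.

The same estimates also give a linear range for $n$.

\begin{theorem}
\label{lt}The conclusion of Theorem \ref{mt} holds whenever $k\geq2$ and
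$n\geq400k$.
\end{theorem}

In view of \cite{KLSWZ26}, we claim no priority for a linear bound. Theorem
\ref{lt} is included because it costs little, and it plays no part in the
proof of Theorem \ref{mt}.

Section \ref{aux} contains two elementary lemmas on $C_{2k+2}$-free graphs.
The theorems are proved in Section \ref{pf}, and a few comments close the note.

\section{\label{aux}Notation and supporting results}

All graphs are finite and simple. For a graph $G$ with vertex set $V$, a
vertex $u$, and disjoint sets $X,Y\subset V$, our notation is as follows:

- $\Gamma(u)$ is the neighborhood of $u$, and $d(u)$ is its degree;

- $G[X]$ is the subgraph induced on $X$, and $e(X)$ is its number of edges;

- $e(X,Y)$ is the number of edges between $X$ and $Y$;

- $P_{r}$ and $C_{r}$ are the path and the cycle on $r$ vertices.\medskip

By the Perron--Frobenius theorem, $q(G)$ has a nonnegative eigenvector. If $G$
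is connected, this vector is positive and unique up to scaling, and
$q(H)<q(G)$ for each proper subgraph $H$ of $G$. Rayleigh's principle says
that every real vector $\mathbf{x}$ satisfies
\[
\langle Q(G)\mathbf{x},\mathbf{x}\rangle=\sum_{\{u,v\}\in E(G)}(x_{u}
+x_{v})^{2}\leq q(G)\langle\mathbf{x},\mathbf{x}\rangle,
\]
with equality for the eigenvectors to $q(G)$.

\subsection{Two auxiliary results}

The first lemma is a crude form of an estimate of Nikiforov \cite{Nik09},
which is also used in \cite{NiYu15}. As the constant matters little, a greedy
argument suffices.

\begin{lemma}
\label{deg}If $G$ is a $C_{2k+2}$-free graph of order $n$, then
$\sum_{v\in\Gamma(u)}d(v)\leq6kn$ for every vertex $u$.
\end{lemma}

\begin{proof}
Recall that a $P_{r+2}$-free graph on at most $n$ vertices has at most $rn$
edges: an end of a longest path has degree at most $r$, so we may delete it
and use induction.

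Let $A:=\Gamma(u)$ and $B:=V\setminus(A\cup\{u\})$. No $P_{2k+1}$ in $G-u$ has
both ends in $A$. Hence $G[A]$ is $P_{2k+1}$-free. Also, the bipartite graph
of the edges between $A$ and $B$ is $P_{2k+2}$-free, since deleting the end in
$B$ of such a path leaves a $P_{2k+1}$ with both ends in $A$. Therefore
\[
\sum_{v\in\Gamma(u)}d(v)=|A|+2e(A)+e(A,B)\leq n+2(2k-1)n+2kn\leq6kn.
\]
\end{proof}

From now on, the vertices of a graph $G$ of order $n$ are split into the sets
\[
L:=\{v\in V:d(v)>2n/3\}\qquad\text{and}\qquad W:=V\setminus L.
\]

\begin{lemma}
\label{big}Let $k\geq2$, $n\geq6k+6$, and let $G$ be a $C_{2k+2}$-free graph
of order $n$. Then $|L|\leq k$. If $|L|=k$, then the vertices adjacent to all
of $L$ induce at most one edge.
\end{lemma}

\begin{proof}
Any two vertices of $L$ have more than $n/3\geq2k+2$ common neighbors. Thus,
when building a $C_{2k+2}$, we can always \emph{link} two vertices of $L$
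through a common neighbor that is not used elsewhere.

If $|L|>k$, arrange $k+1$ vertices of $L$ in a circle and link each of them to
the next. This gives a $C_{2k+2}$.

Now let $|L|=k$ and arrange $L$ in a circle, leaving $k\geq2$ gaps. Suppose
that the vertices adjacent to all of $L$ span two edges. If these edges form a
$P_{3}$, put it in one gap; if they are disjoint, put them in two different
gaps. Filling the other gaps with links, we again get a $C_{2k+2}$.
\end{proof}

\section{\label{pf}Proofs of Theorems \ref{mt} and \ref{lt}}

We begin with two remarks. First, an eigenvector $\mathbf{x}$ to $q=q(G)$
satisfies
\begin{equation}
(q-d(v))x_{v}=\sum_{u\in\Gamma(v)}x_{u}\qquad(v\in V),\label{eig}
\end{equation}
and the sum of these equations is
\begin{equation}
q\sum_{v\in V}x_{v}=2\sum_{v\in V}d(v)x_{v}.\label{sum}
\end{equation}

Second, let $n>k\geq2$ and $q_{0}:=q(S_{n,k})$. Scale the positive eigenvector
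to $q_{0}$ so that it equals $1$ on the $k$ vertices of $K_{k}$, and let $s$
be the sum of all its entries. Then (\ref{eig}) at a vertex of $K_{k}$ and
(\ref{sum}) read
\begin{equation}
q_{0}=n-2+s\qquad\text{and}\qquad q_{0}s/2=k(n-1)+k(s-k).\label{snk}
\end{equation}
Hence $s=2k-2k(k-1)/q_{0}$. Since $s>k\geq2$, we get
\begin{equation}
q_{0}>n\qquad\text{and}\qquad2k-2k^{2}/n<s<2k.\label{s}
\end{equation}

The next lemma is the main step. It shows that, when scaled to the same sum
$s$, the eigenvector of any competitor of $S_{n,k}$ resembles that of
$S_{n,k}$.

\begin{lemma}
\label{vec}Let $n>k\geq2$, and let $G$ be a $C_{2k+2}$-free graph of order $n$
with $q:=q(G)\geq q_{0}$. If $\mathbf{x}$ is a nonnegative eigenvector to $q$
whose entries sum to $s$, then
\[
x_{v}\leq1\ \ (v\in L),\qquad x_{v}<\frac{6k}{n}\ \ (v\in W),\qquad
\sum_{v\in L}x_{v}>k-\frac{37k^{2}}{n}.
\]
\end{lemma}

\begin{proof}
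By (\ref{eig}), every vertex $v$ satisfies $(q-d(v)+1)x_{v}\leq s$. The first
bound follows because $q-d(v)+1\geq q_{0}-n+2=s$. The second follows because
$s<2k$ and $q-d(v)>n/3$ for $v\in W$.

Next, (\ref{eig}) and Lemma \ref{deg} give
\[
\frac{n}{3}\sum_{v\in W}d(v)x_{v}\leq\sum_{v\in W}d(v)\sum_{u\in\Gamma
(v)}x_{u}\leq\sum_{u\in V}x_{u}\sum_{v\in\Gamma(u)}d(v)\leq6kns.
\]
So $\sum_{v\in W}d(v)x_{v}\leq18ks$, and (\ref{sum}) implies that
\[
\frac{ns}{2}<\frac{qs}{2}=\sum_{v\in V}d(v)x_{v}\leq n\sum_{v\in L}x_{v}+18ks.
\]
By (\ref{s}), it follows that
$\sum_{v\in L}x_{v}>s/2-18ks/n>k-37k^{2}/n$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}}

\begin{proof}
Let $G$ be a $C_{2k+2}$-free graph of order $n\geq400k^{2}$ with
$q(G)\geq q(S_{n,k}^{+})$. Then $q(G)>q_{0}$, so we may take $\mathbf{x}$ as
in Lemma \ref{vec}. Its entries on $L$ are at most $1$ and add up to more than
$k-1/2$, while $|L|\leq k$ by Lemma \ref{big}. Consequently,
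\begin{equation}
|L|=k\qquad\text{and}\qquad x_{u}>1/2\ \text{ for all }u\in L.\label{core}
\end{equation}

Let $R$ be the set of vertices of $W$ that are not adjacent to all of $L$.
Form a graph $G^{\prime}$ from $G$ by deleting the edges of $G[W]$ that meet
$R$, and adding all missing edges between $R$ and $L$. By Lemma \ref{big}, at
most one edge remains within $W$, and so $G^{\prime}$ is a subgraph of
$S_{n,k}^{+}$.

At least $|R|$ edges were added, each with an end in $L$. At most $2n|R|/3$
edges were deleted, each with both ends in $W$. Thus
\begin{equation}
\langle Q(G^{\prime})\mathbf{x},\mathbf{x}\rangle-\langle Q(G)\mathbf{x}
,\mathbf{x}\rangle\geq|R|\left(\frac{1}{4}-\frac{2n}{3}\left(\frac{12k}
{n}\right)^{2}\right).\label{sw}
\end{equation}
The factor after $|R|$ equals $1/4-96k^{2}/n$, which is positive. If $R$ were
nonempty, Rayleigh's principle would give
$q(G)<q(G^{\prime})\leq q(S_{n,k}^{+})$, a contradiction. Hence
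$G=G^{\prime}$ is a subgraph of $S_{n,k}^{+}$, and $q(G)\geq q(S_{n,k}^{+})$
forces $G=S_{n,k}^{+}$.
\end{proof}

\subsection{Proof of Theorem \ref{lt}}

\begin{proof}
Let $G$ be any graph with maximum $Q$-index among the $C_{2k+2}$-free graphs
of order $n\geq400k$; we have to show that $G=S_{n,k}^{+}$. As $S_{n,k}^{+}$
has no cycle longer than $2k+1$, we have $q(G)\geq q(S_{n,k}^{+})$. Take
$\mathbf{x}$ as in Lemma \ref{vec}, and set
\[
a:=\sum_{u\in L}x_{u}\qquad\text{and}\qquad t:=k-|L|\geq0.
\]
Then $a>9k/10$, and so $\sum_{u\in L}x_{u}^{2}\geq a^{2}/k>3k/4$.

We claim that each $v\in W$ has at least two neighbors in $L$. If not, replace
the neighborhood of $v$ by $L$. The quadratic form gains more than
$3k/4-1\geq k/4$ and loses at most $(2n/3)(12k/n)^{2}<k/4$. By the choice of
$G$, the new graph contains a $C_{2k+2}$, which must pass through $v$. Both
neighbors of $v$ on this cycle belong to $L$, so replacing $v$ by a link, as
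in Lemma \ref{big}, gives a $C_{2k+2}$ in $G$. This proves the claim.

It follows that $G[W]$ is $P_{2t+3}$-free. Indeed, the ends of such a path
have distinct neighbors in $L$. Arrange $L$ in a circle with these two
vertices consecutive, put the path between them, and fill the other gaps with
links. The resulting cycle has length $2|L|-1+(2t+3)=2k+2$.

Therefore $e(W)\leq(2t+1)n$. Each vertex of $W$ has at most $k$ neighbors in
$L$ and an entry less than $6k/n$, so (\ref{snk}) and (\ref{sum}) yield
\[
k(n-1)+k(s-k)\leq\sum_{v\in V}d(v)x_{v}\leq(n-1)a+k(s-a)+12k(2t+1).
\]
Rearranging and using $a\leq|L|$, we obtain
\[
t\leq k-a\leq\frac{12k(2t+1)}{n-k-1}\leq\frac{2t+1}{30}.
\]
Hence $t=0$ and $a>k-1/2$, so (\ref{core}) holds. Moreover, $G[W]$ is
$P_{3}$-free, so at most $|R|$ edges are deleted in forming the graph
$G^{\prime}$ of the previous proof. Thus (\ref{sw}) holds with $1$ in place of
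$2n/3$. Since $(12k/n)^{2}<1/4$, we conclude as before that $G=S_{n,k}^{+}$.
\end{proof}

\section{Concluding remarks}

In the proof of Theorem \ref{mt}, the forbidden cycle enters only through
Lemmas \ref{deg} and \ref{big}. The argument does not cover the odd case of
Conjecture \ref{con}, because Lemma \ref{deg} has no analog for odd cycles, as
large balanced complete bipartite graphs show. Nor does it apply to the
adjacency matrix, since it depends on the inequality $q(G)>n$.

The complete graph $K_{2k+1}$ shows that the bound on $n$ in Theorem \ref{lt}
has the right order of magnitude. No attempt was made to optimize the constant
$400$.

\begin{thebibliography}{99}

\bibitem{BDT24}J. Byrne, D.N. Desai, and M. Tait, A general theorem in
spectral extremal graph theory, \emph{arXiv:2401.07266}.

\bibitem{CLZ22}M.-Z. Chen, Z.-M. Li, and X.-D. Zhang, The signless Laplacian
spectral radius of graphs without trees, \emph{arXiv:2209.03120}.

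\bibitem{CDT22}S. Cioab\u{a}, D.N. Desai, and M. Tait, The spectral even cycle
problem, \emph{arXiv:2205.00990}.

\bibitem{FNP13}M.A.A. de Freitas, V. Nikiforov, and L. Patuzzi, Maxima of the
$Q$-index: forbidden $4$-cycle and $5$-cycle, \emph{Electron. J. Linear
Algebra} \textbf{26} (2013), 905--916.

\bibitem{KLSWZ26}P. Kuang, F. Liu, S. Sun, Y. Wang, and J. Zeng, Tight bound
for Nikiforov's spectral even-cycle conjecture, \emph{arXiv:2606.06987}.

\bibitem{LiYu23}S. Li and Y. Yu, On $A_{\alpha}$ spectral extrema of graphs
forbidding even cycles, \emph{Linear Algebra Appl.} \textbf{668} (2023), 11--27.

\bibitem{Nik09}V. Nikiforov, Degree powers in graphs with a forbidden even
cycle, \emph{Electron. J. Combin.} \textbf{16} (2009), R107.

\bibitem{Nik14}V. Nikiforov, An asymptotically tight bound on the $Q$-index of
graphs with forbidden cycles, \emph{Publ. Inst. Math. (Beograd) (N.S.)}
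\textbf{95(109)} (2014), 189--199.

\bibitem{NiYu14}V. Nikiforov and X. Yuan, Maxima of the $Q$-index: graphs
without long paths, \emph{Electron. J. Linear Algebra} \textbf{27} (2014), 504--514.

\bibitem{NiYu15}V. Nikiforov and X. Yuan, Maxima of the $Q$-index: forbidden
even cycles, \emph{Linear Algebra Appl.} \textbf{471} (2015), 636--653.

\bibitem{TaTo17}M. Tait and J. Tobin, Three conjectures in extremal spectral
graph theory, \emph{J. Combin. Theory Ser. B} \textbf{126} (2017), 137--161.

\bibitem{Yua14}X. Yuan, Maxima of the $Q$-index: forbidden odd cycles,
\emph{Linear Algebra Appl.} \textbf{458} (2014), 207--216.

\end{thebibliography}

\end{document}
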